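\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{The rate of cooling through the boundary\\ under white noise turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fluid in a container with cold walls is stirred by an incompressible velocity field, white in time. We prove that, for every such noise, the almost sure decay rate of the temperature is at least the one predicted by the eddy diffusion equation. The almost sure rate and the rates of all moments differ from this prediction by at most a term of first order in the norm of the covariance operator, and this order is optimal. The results strengthen a theorem of Flandoli, Galeati and Luo, which gives enhanced decay on finite time intervals.
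\end{abstract}

\section{Introduction}

The temperature of a turbulent fluid is often computed from a heat equation in which an eddy diffusivity is added to the molecular one. In a container with cold walls, this equation predicts an exponential rate of cooling. We ask whether the fluid really cools at that rate. The model is the one of Flandoli, Galeati and Luo \cite{FGL}:
\begin{equation}\label{SPDE}
dT=\kappa\Delta T\,dt+\sum_{j\in J}\bu_j\cdot\nabla T\circ dW^j_t,
\qquad T|_{\partial D}=0,\qquad T|_{t=0}=T_0 .
\end{equation}
Here $D\subset\R^d$, $d\ge2$, is a bounded connected Lipschitz domain, $\kappa>0$, the set $J$ is at most countable, and the $W^j$ are independent Brownian motions. The fields $\bu_j$ are divergence free, vanish on $\partial D$, and satisfy $\sum_j\|\bu_j\|^2_{W^{1,2}(D)\cap C(\overline D)}<\infty$. We call such a family a \emph{noise}.

In \cite{FGL} the solution is compared with its mean. The error bound does not decay in time, so it says nothing about the decay rate. The analysis was carried over to a channel in \cite{FL}, and to the homogenization of vortex patches on the torus in \cite{BMM}; the mean heat flux between two walls is studied in \cite{FLN}. In the absence of a boundary, enhanced dissipation is known for several classes of noise \cite{FGL2,GY,LTZ,Agresti,CHV}, and upper bounds on the rate for finitely many Fourier modes are given in \cite{Stacy}. That eddy diffusion should set the decay rate when the flow has small scale is a familiar prediction in physics \cite{SHC}. We are not aware of an earlier two-sided quantitative comparison of the two rates for \eqref{SPDE}.

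We use several known ideas. The mild formulation comes from \cite{FGL}, and an estimate independent of $\kappa$ was obtained from it, for homogeneous noise on the torus and bounded data, in \cite{FGL2}. The smoothing estimate is Nash's \cite{Nash}. Our upper bound on the almost sure rate combines a second moment estimate with a shift of the noise, as is done for directed polymers \cite{CH}; the effect of the shift is controlled by an inequality of log-Harnack type, cf.\ \cite{Wang}. The examples for $d\ge3$ use the perforated domains of \cite{CM}.

We now fix the notation. We write $\|\cdot\|_p$ for the norm of $L^p(D)$ and $\<\cdot,\cdot\>$ for the scalar product of $L^2$. Let
\[
Q(\bx,\by)=\sum_{j}\bu_j(\bx)\otimes\bu_j(\by),\qquad a(\bx)=\kappa I+\tfrac12Q(\bx,\bx).
\]
Let $A_Q=\operatorname{div}(a\nabla)$ be the self-adjoint operator associated with the form $\cE(f)=\int_D\nabla f\cdot a\nabla f\,d\bx$ on $W^{1,2}_0(D)$. Put $P_t=e^{tA_Q}$ and $T_Q(t)=P_tT_0$. The first eigenvalue $\lambda$ of $-A_Q$ is the \textbf{eddy decay rate}. Without noise it equals $\kappa\lambda_D$, where $\lambda_D$ is the first Dirichlet eigenvalue of $-\Delta$. The size of the correlations is measured by
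\[
\epsilon_Q=\sup_{\bv\neq0}\frac{\sum_j\<\bu_j,\bv\>^2}{\|\bv\|_2^2},
\qquad
\eta_Q=\sup_{\bv\neq0}\frac{\sum_j\<\bu_j,\bv\>^2}{2\<\bv,a\bv\>}\le\frac{\epsilon_Q}{2\kappa}.
\]
The first quantity is the norm of the covariance operator. The second is a correlation volume, and Section \ref{sec:noise} gives bounds for it which do not involve $\kappa$. The main theorem of \cite{FGL} reads
\begin{align}
\E\<\phi,T(t)-T_Q(t)\>^2&\le\frac{\epsilon_Q}{2\kappa}\|T_0\|_2^2\|\phi\|_\infty^2,\label{old1}\\
\E\|T(t)\|_1^2&\le\Big(\frac{\epsilon_Q}{\kappa}+2|D|e^{-2\lambda t}\Big)\|T_0\|_2^2\qquad\text{if }T_0\ge0.\label{old2}
\end{align}
We take $T_0\in L^2(D)$ deterministic; data independent of the noise are handled by conditioning. Our results involve the dimensionless numbers
\[
\theta=\eta_Q\Big(\frac\lambda\kappa\Big)^{d/2},\qquad
\bar\theta=\frac{\epsilon_Q}\kappa\Big(\frac\lambda\kappa\Big)^{d/2}\ge2\theta,\qquad
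N=|D|\Big(\frac\lambda\kappa\Big)^{d/2}.
\]
Throughout, $c$ and $C$ are positive constants depending only on $d$.

\begin{theorem}\label{thm:error}
For every noise, $\phi\in L^\infty(D)$, $t\ge0$ and $s\in\R$,
\begin{equation}\label{gauss}
\E\exp\big(s\<\phi,T(t)-T_Q(t)\>\big)\le\exp\Big(\frac{s^2}2\,\eta_Q\|T_0\|_2^2\|\phi\|_\infty^2\Big).
\end{equation}
For $\phi\in L^2(D)$, $p\ge2$ and $t\ge2/\lambda$,
\begin{equation}\label{relative}
\big(\E|\<\phi,T(t)-T_Q(t)\>|^p\big)^{2/p}\le\big(e^{Cp\theta\lambda t}-1\big)\,e^{-2\lambda t}\,\|T_0\|_2^2\|\phi\|_2^2 .
\end{equation}
In particular \eqref{old1} holds with $\eta_Q$ in place of $\epsilon_Q/(2\kappa)$ and, for $T_0$ of any sign and $t\ge2/\lambda$,
\begin{equation}\label{L1}
\E\|T(t)\|_1^2\le|D|\,e^{-2\lambda(1-C\theta)t}\,\|T_0\|_2^2 .
\end{equation}
\end{theorem}

To define the decay rates, let $S_t:T_0\mapsto T(t)$ be the random solution operator (cf.\ \cite{FS}), and let $\|S_t\|\le1$ be its norm on $L^2(D)$. Set
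\[
\gamma_0=-\lim_{t\to\infty}\frac1t\log\|S_t\|,\qquad
\gamma_p=-\lim_{t\to\infty}\frac1{pt}\log\E\|S_t\|^p\quad(p>0).
\]
The limits exist by subadditivity. By Kingman's theorem the first one holds almost surely and equals $-\lim t^{-1}\E\log\|S_t\|$. By Jensen's inequality, $\gamma_p$ is non-increasing in $p\in[0,\infty)$.

\begin{theorem}\label{thm:decay}
For every noise, $t\ge0$ and $p\ge2$,
\[
e^{-\lambda t}\le\E\|S_t\|\le CNe^{-\lambda t},\qquad
\big(\E\|S_t\|^p\big)^{1/p}\le CNe^{-\lambda(1-Cp\theta)t}.
\]
Hence $\gamma_0\ge\gamma_1=\lambda$, and $\lambda\max\{1/p,\,1-Cp\theta\}\le\gamma_p\le\lambda$ for $p\ge2$.
\end{theorem}

Estimate \eqref{old2} gives enhanced decay on a finite time interval under two conditions:
\begin{enumerate}
\item $\epsilon_Q$ is small compared with $\kappa|D|$;
\item $\lambda$ is large compared with $\kappa\lambda_D$.
\end{enumerate}
By Theorem \ref{thm:decay}, the second condition alone gives enhanced exponential decay as $t\to\infty$, in $L^2$ and simultaneously for all initial data. Sufficient conditions for it are given in \cite{FGL}. The role of a small $\epsilon_Q$ is to make the eddy rate accurate, and this is true also path by path.

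\begin{theorem}\label{thm:as}
There is a constant $K$, depending only on $d$ and on an upper bound for $N$, such that for every noise
\[
\lambda\le\gamma_0\le\lambda(1+K\bar\theta).
\]
\end{theorem}

No smallness is assumed, and the constants involve neither the supremum nor the derivatives of $Q$, nor a spectral gap of $A_Q$. The last result shows that errors of this order do occur, in every domain.

\begin{theorem}\label{thm:sharp}
Every noise with $\lambda>\kappa\lambda_D$ has $\gamma_2<\lambda$. Moreover, let $D$ contain a closed cube of side $\rho$. Then there is a sequence of noises, each made of finitely many fields in $C_c^\infty(D;\R^d)$, with $c\le\lambda\rho^2/\kappa\le C$ and $0<\bar\theta\to0$, such that
\begin{align*}
&\gamma_2\le\lambda(1-c\bar\theta)\quad\text{and}\quad\gamma_0\ge\lambda(1+c'\bar\theta)&&\text{if }d\ge3,\\
&\gamma_2\le\lambda\big(1-c\bar\theta\,|\log\bar\theta|^{-6}\big)&&\text{if }d=2.
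\end{align*}
Here $c'>0$ depends only on $d$ and $|D|/\rho^d$.
\end{theorem}

\begin{remark}
By the first assertion and \eqref{sandwich} below, the term $\epsilon_Q/\kappa$ cannot simply be deleted from \eqref{old2}: some loss in the exponent, as in \eqref{L1}, is necessary. For $d\ge3$ the powers of $\epsilon_Q$ and of $\lambda/\kappa$ in this loss are both optimal, and so is the power of $\epsilon_Q$ in Theorem \ref{thm:as}. For $d=2$ we prove optimality only for $\gamma_2$, up to a logarithmic factor. We do not know whether Theorem \ref{thm:as} holds with $C\theta$ in place of $K\bar\theta$.
\end{remark}

Section \ref{sec:noise} discusses examples of noise. The theorems are proved in Section \ref{sec:proofs}.

\section{Localized noise}\label{sec:noise}

We first show that $\eta_Q$ may be small when $\epsilon_Q/\kappa$ is large. We then describe the noise from which the examples of Theorem \ref{thm:sharp} are built.

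\subsection{Estimates on $\eta_Q$}

Let $q(\bx)$ be the least eigenvalue of $Q(\bx,\bx)$.

\begin{lemma}\label{lem:eta}
We have $\eta_Q\le\sup_j|\{\bu_j\ne0\}|\le|D|$ and, for every $\sigma>0$,
\[
\eta_Q\le\frac{\epsilon_Q}{2\kappa+\sigma^2}+|\{q<\sigma^2\}| .
\]
\end{lemma}

\begin{proof}
For measurable $G\subset D$ we have $\<\bu_j,1_G\bv\>^2\le|G|\int_G(\bu_j\cdot\bv)^2$. Taking $G=\{\bu_j\neq0\}$ and summing over $j$ gives the first bound. Now take $G=\{q<\sigma^2\}$ and write $I(G)=2\int_G\bv\cdot a\bv$. By the triangle inequality,
\[
\Big(\sum_j\<\bu_j,\bv\>^2\Big)^{1/2}\le\Big(\frac{\epsilon_Q}{2\kappa+\sigma^2}\,I(D\setminus G)\Big)^{1/2}+\big(|G|\,I(G)\big)^{1/2}.
\]
The Cauchy--Schwarz inequality gives the second bound.
\end{proof}

In \cite{FGL} it is assumed that $q\ge\sigma^2$ outside a boundary layer of width $\delta$. In that case $\eta_Q\le\epsilon_Q/\sigma^2+C_D\delta$ for every $\kappa$, with $C_D$ depending only on $D$.

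\subsection{Vortex patches}

The planar noise of \cite{FGL} consists of vortices supported in discs of radius $r$, with centres at distance at least $\delta$ from $\partial D$. By Lemma \ref{lem:eta}, $\eta_Q\le\pi r^2$. If $\delta$ is small and $r\le\delta/2$, the test function $\min\{1,2\operatorname{dist}(\cdot,\partial D)/\delta\}$ gives $\lambda\le C_D\kappa/\delta$. Theorem \ref{thm:decay} then yields
\[
\lambda\Big(1-C_D\,p\,\frac{r^2}{\delta}\Big)\le\gamma_p\le\lambda,\qquad p\ge2 .
\]
This is uniform in $\kappa$ and in the number, shape and strength of the vortices.

\subsection{Noise acting as a perfect conductor}

Strong vortices of very small size force the temperature to be locally constant, at a negligible cost in $\epsilon_Q$. The construction and the compactness argument below adapt those of \cite{FGL}.

\begin{lemma}\label{lem:conductor}
Consider a noise with covariance $Q$ and form $\cE$, and an open set $O\subset D$ which is not dense. Let $\cV=\{f\in W_0^{1,2}(D):\nabla f=0\text{ in }O\}$. By adding finitely many fields in $C_c^\infty(O;\R^d)$ one obtains noises $Q_m$ such that:
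\begin{enumerate}
\item $\epsilon_{Q_m}\to\epsilon_Q$;
\item the eigenvalues of $-A_{Q_m}$ converge to those of the restricted form $\cE|_{\cV}$;
\item the normalized nonnegative first eigenfunctions converge in $L^2$ to a first eigenfunction of $\cE|_{\cV}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix divergence free fields $\bw_1,\dots,\bw_d\in C_c^\infty(\R^d;\R^d)$ with $\bw_i=\be_i$ on $[-1,1]^d$. Add all the fields $\sqrt m\,\bw_i(m\bx-\mathbf k)$, $\mathbf k\in\mathbb Z^d$, whose support lies in $O$. Their supports have bounded overlap, so their covariance operator has norm at most $Cm^{1-d}$. This gives the first claim.

The new forms satisfy $\cE_m\ge\cE$, with equality on $\cV$. On any compact subset of $O$ their coefficient is at least $mI/2$ for large $m$. Hence a sequence with $\cE_m(f_m)$ bounded has a subsequence converging in $L^2$, and weakly in $W_0^{1,2}$, to some $f\in\cV$ with $\cE(f)\le\liminf\cE_m(f_m)$. The other two claims follow from the min-max principle, after passing to a subsequence.
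\end{proof}

\section{Proofs}\label{sec:proofs}

Write $X_j=\bu_j\cdot\nabla$; this operator is skew-symmetric on $W_0^{1,2}(D)$. Let $\varphi\ge0$ be the first eigenfunction of $-A_Q$, with $\|\varphi\|_2=1$. The norm of an operator from $L^q$ to $L^r$ is denoted by $\|\cdot\|_{q\to r}$.

All statements are invariant under rescaling of space and time. \emph{In Sections \ref{sec:prelim}--\ref{sec:as} we choose units in which $\kappa=\lambda=1$}, so that $\theta=\eta_Q$, $\bar\theta=\epsilon_Q$ and $N=|D|$.

\subsection{Preliminaries}\label{sec:prelim}

As in \cite{FGL}, the It\^o form of \eqref{SPDE} is the case $g=0$ of
\begin{equation}\label{ito}
df=(A_Qf+g)\,dt+\sum_jX_jf\,dW^j .
\end{equation}
Since $2\cE(f)-\sum_j\|X_jf\|_2^2=2\|\nabla f\|_2^2$, this equation has a unique variational solution, with paths in $C_tL^2\cap L^2_tW_0^{1,2}$ \cite{Pardoux}.

Let $f^1,\dots,f^m$ solve \eqref{ito} with sources $g^i\in L^2_tL^2$. Let $\Psi:\R^m\to\R$ be smooth, with bounded second derivatives, $\Psi(0)=0$ and $\nabla\Psi(0)=0$. It\^o's formula for variational solutions \cite{Pardoux,Krylov} gives, almost surely,
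\begin{equation}\label{chain}
\frac d{dt}\int_D\Psi(f)=\sum_i\int_D\partial_i\Psi(f)\,g^i-\sum_{i,k}\int_D\partial_{ik}\Psi(f)\,\nabla f^i\cdot\nabla f^k .
\end{equation}
Indeed, the It\^o correction cancels the part of $A_Q$ containing $Q$, and the martingale term vanishes because $\int_DX_j\Psi(f)=0$.

With $m=1$ and convex $\Psi$, identity \eqref{chain} shows that, for $g=0$, positivity is preserved, all $L^p$ norms are non-increasing, and $2\int_0^\infty\|\nabla f\|_2^2\,dt\le\|f_0\|_2^2$. For general $g$ it gives $\|f_t\|_1\le\|f_0\|_1+\int_0^t\|g\|_1\,ds$.

Solving from time $s$ for a countable dense set of data and extending by continuity, we obtain random operators $S_{s,t}$, with $S_{0,t}=S_t$. They are positive contractions of every $L^p$ and depend only on the increments of the noise in $[s,t]$. Moreover $\E S_{s,t}=P_{t-s}$, and $S_{r,t}=S_{s,t}S_{r,s}$ almost surely for $r\le s\le t$.

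\begin{lemma}\label{lem:basic}
Almost surely, $\|S_{s,s+1}\|_{q\to r}\le C$ for $1\le q\le r\le\infty$. Moreover, for $f,\phi\in L^2(D)$, the random variables $\<\phi,S_tf\>$ and $\<f,S_t\phi\>$ have the same law.
\end{lemma}

\begin{proof}
Let $f$ be bounded, $p=2^k$ with $k\ge0$, and $F_t=|S_tf|^p$. By \eqref{chain}, $\frac d{dt}\|F\|_2^2\le-2\|\nabla F\|_2^2$, while $\|F\|_1$ is non-increasing. Nash's inequality $\|F\|_2^{2+4/d}\le C\|\nabla F\|_2^2\|F\|_1^{4/d}$ gives
\[
\|S_{t+h}f\|_{2p}\le(C/h)^{d/(4p)}\|S_tf\|_p .
\]
Taking $h=2^{-k-1}$ and multiplying over $k$, we get $\|S_1\|_{1\to\infty}\le C$. Interpolation gives the other norms.

Testing the equation against $P_{t-s}\phi$ yields the mild formula
\begin{equation}\label{mild}
\<\phi,S_tf\>=\<\phi,P_tf\>-\sum_j\int_0^t\<X_jP_{t-s}\phi,S_sf\>\,dW^j_s .
\end{equation}
Iterating it identifies the Wiener chaos expansion of $\<\phi,S_tf\>$, as in \cite{LR}. The kernel of order $n$, at times $s_1<\dots<s_n$, is
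\[
\<\phi,P_{t-s_n}X_{j_n}P_{s_n-s_{n-1}}\cdots X_{j_1}P_{s_1}f\>.
\]
Exchanging $f$ and $\phi$ reverses time in this kernel and multiplies it by $(-1)^n$. This amounts to replacing $W_s$ by the Brownian motion $W_{t-s}-W_t$.
\end{proof}

We record two consequences. Taking expectations gives $\|P_1\|_{2\to\infty}\le C$, and therefore
\begin{equation}\label{phi}
\|\varphi\|_\infty\le C,\qquad\<1,\varphi\>\ge c,\qquad N\ge c .
\end{equation}
Next, a positive operator $S$ satisfies $\|S\|_{\infty\to1}=\<1,S1\>$. Splitting off the first and the last unit of time, we obtain
\begin{equation}\label{sandwich}
\|S_t\|+\|S_t\|_{1\to\infty}\le C\<1,S_{1,t-1}1\>,\qquad t\ge2 .
\end{equation}

\subsection{Proof of Theorems \ref{thm:error} and \ref{thm:decay}}

\subsubsection{Proof of Theorem \ref{thm:error}}

By the definition of $\eta_Q$, applied to $\bv=f\nabla\psi$,
\begin{equation}\label{qv}
\sum_j\<X_j\psi,f\>^2\le2\theta\int_Df^2\,\nabla\psi\cdot a\nabla\psi\,d\bx .
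\end{equation}
Also $2\int_0^\infty\cE(P_r\phi)\,dr\le\|\phi\|_2^2$. So for bounded $f$ the stochastic integral in \eqref{mild} has quadratic variation at most $\theta\|f\|_\infty^2\|\phi\|_2^2$. The exponential martingale gives
\[
\E\exp\big(s\<\phi,S_tf-P_tf\>\big)\le\exp\big(\tfrac12s^2\theta\|f\|_\infty^2\|\phi\|_2^2\big).
\]
By Lemma \ref{lem:basic} we may exchange $f$ and $\phi$ on the left. This proves \eqref{gauss}.

For \eqref{relative}, assume $\|T_0\|_2=1$ and write $|Y|_p=(\E|Y|^p)^{1/p}$. Put
\[
w(t)=e^{2t}\sup_{\|\phi\|_2\le1}\big|\<\phi,T(t)-T_Q(t)\>\big|_p^2,\qquad y(t)=1+\sup_{s\le t}w(s).
\]
Note that $y(2)\le1+4e^4$.

The point of the proof is that the weak error $w$ controls pointwise moments of $T$. Let $s\ge1$. By Lemma \ref{lem:basic}, $S_{s-1,s}$ has a kernel $k$ with $\|k(\bx,\cdot)\|_2\le C$. We have $T(s,\bx)=\<k(\bx,\cdot),T(s-1)\>$, and $k$ is independent of $T(s-1)$. Conditioning on $k$ gives
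\begin{equation}\label{pointwise}
|T(s,\bx)|_p^2\le Ce^{-2s}y(s-1)\qquad\text{for a.e. }\bx .
\end{equation}

Let $t\ge2$ and $\|\phi\|_2\le1$. By \eqref{mild},
\[
\<\phi,T(t)-T_Q(t)\>=\<P_{t-1}\phi,T(1)-T_Q(1)\>-\sum_j\int_1^t\<X_jP_{t-s}\phi,T(s)\>\,dW_s^j .
\]
To the first term we apply \eqref{gauss}, with $\|P_{t-1}\phi\|_\infty\le Ce^{-t}$. To the second we apply the inequality $|M_t|_p^2\le4p\,|[M]_t|_{p/2}$ for continuous martingales starting at zero \cite{CK}, followed by \eqref{qv}, Minkowski's inequality and \eqref{pointwise}. The result is
\[
w(t)\le Cp\theta\Big(1+\sup_{\|\phi\|_2\le1}\int_1^te^{2(t-s)}\cE(P_{t-s}\phi)\,y(s-1)\,ds\Big).
\]
We have $\int_0^1e^{2r}\cE(P_r\phi)\,dr\le e^2/2$. For $r\ge1$ the spectral theorem gives $e^{2r}\cE(P_r\phi)\le\sup_{\mu\ge1}\mu e^{-2r(\mu-1)}=1$. Hence, with $\beta=Cp\theta$,
\[
w(t)\le Y_n:=\beta\sum_{k=2}^ny(k)\qquad\text{for }n\le t\le n+1,\quad n\ge2 .
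\]
It follows that $y(n+1)\le y(2)+Y_n$, and so $y(2)+Y_{n+1}\le(1+\beta)(y(2)+Y_n)$. By induction,
\[
w(t)\le Y_n\le y(2)\big((1+\beta)^{n-1}-1\big)\le e^{y(2)\beta t}-1 ,
\]
which is \eqref{relative}.

Finally, $\|T(t)\|_1\le\<1,S_t|T_0|\>$. The square of the mean of the right side is at most $|D|e^{-2t}\|T_0\|_2^2$, and its variance is bounded by \eqref{relative}. Adding the two gives \eqref{L1}. \qed

\subsubsection{Proof of Theorem \ref{thm:decay}}

We have $\E\|S_t\|\ge\E\<\varphi,S_t\varphi\>=e^{-t}$. On the other hand, for all $t\ge0$,
\begin{equation}\label{mass}
\E\<1,S_t1\>\le Ne^{-t},\qquad|\<1,S_t1\>|_p\le CNe^{-t+Cp\theta t}.
\end{equation}
The second bound follows from \eqref{relative} for $t\ge2$, and from $\|S_t\|\le1$ otherwise. Inserting \eqref{mass} in \eqref{sandwich} proves both upper bounds for $t\ge2$. For $t\le2$ they hold because $N\ge c$. Lastly, $\E\|S_t\|^p\le\E\|S_t\|$ gives $\gamma_p\ge1/p$. \qed

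\subsection{Proof of Theorem \ref{thm:as}}\label{sec:as}

Only the upper bound remains, and we may assume $\epsilon:=\epsilon_Q>0$. We divide time into blocks of length
\[
\tau=2+\lceil1/\epsilon\rceil .
\]
On each block there is an event, of probability bounded below, on which heat is lost no faster than predicted. We force all these events to occur by adding a drift to the noise. We then show that removing the drift costs little, because it produces a velocity which is small in $L^2$.

In this section $K$, $R$, $p_0$, $c_0$, $c_1$, $c_2$ are positive constants depending only on $d$ and on an upper bound for $N$. Set
\[
\Xi=\sum_{i=0}^{\tau-1}\|S_{0,i}\|_{\infty\to\infty}^2\|S_{i+1,\tau}\|_{1\to1}^2 .
\]
By Lemma \ref{lem:eta}, $\theta\le\min\{\epsilon/2,N\}$, so $\theta\tau\le3N+1/2$. The two norms in each term of $\Xi$ are independent. Each is at most $1$, and at most $N$ times the corresponding $L^1\to L^\infty$ norm. Thus \eqref{sandwich} and \eqref{mass} give
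\begin{equation}\label{blockmoments}
\E\|S_\tau\|_{1\to\infty}^2\le Ke^{-2\tau},\qquad\E\,\Xi\le K\tau e^{-2\tau}.
\end{equation}

\subsubsection{Preparation to the proof of Theorem \ref{thm:as}}

The first lemma takes the place of a spectral gap.

\begin{lemma}\label{lem:core}
There is a set $D_*\subset D$ of positive measure such that $e^\tau P_\tau1_{D_*}\ge c_0$ a.e.\ on $D_*$.
\end{lemma}

\begin{proof}
By \eqref{phi}, $e^\tau\<1,P_\tau1\>\ge\<1,\varphi\>^2\ge c$. So we can choose $c_0$ such that
\[
\mathcal J(f)=e^\tau\<f,P_\tau f\>-2c_0\<1,f\>
\]
is positive at $f=1$. Since $P_\tau$ is compact, $\mathcal J$ attains its maximum on the weakly compact set $\{0\le f\le1\}$, at some $f\ne0$. For measurable $G$, differentiating $\mathcal J(f-s1_Gf)$ at $s=0^+$ gives $\int_Gf\,(e^\tau P_\tau f-c_0)\ge0$. Hence $e^\tau P_\tau f\ge c_0$ on $D_*=\{f>0\}$. The claim follows since $f\le1_{D_*}$.
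\end{proof}

Let $h=(h_j)$ be a bounded progressively measurable process with values in $\ell^2(J)$, and let $\bb=\sum_jh_j\bu_j$. The field $\bb$ is bounded and divergence free. By duality from the definition of $\epsilon_Q$, it satisfies $\|\bb\|_2^2\le\epsilon|h|^2$. Consider
\begin{equation}\label{shifted}
dU=(A_QU-\bb\cdot\nabla U)\,dt+\sum_jX_jU\,dW^j,\qquad0\le U_0\le1 .
\end{equation}
By \eqref{chain}, $0\le U\le1$. The second lemma compares $U$ with a solution of the equation without drift. In it, $U_0$ and the set $E$ may be random, if they are measurable at the initial time.

\begin{lemma}\label{lem:harnack}
Let $E\subset D$, $V_t=S_t1_E$ and $H^2=\int_0^\tau|h|^2dt$. Almost surely the following holds for every probability density $\mu$ which vanishes where $V_\tau=0$ and for which $\mu/V_\tau$ is bounded. The function $\mu'=1_ES_\tau^*(\mu/V_\tau)$ is a probability density, and
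\[
\int_D\mu\log\frac{1}{U_\tau}\le\int_D\mu\log\frac{1}{V_\tau}+\int_D\mu'\log\frac1{U_0}+\Big\|\frac\mu{V_\tau}\Big\|_\infty\Xi^{1/2}\big(\sqrt{\epsilon N}\,H+\epsilon H^2\big).
\]
\end{lemma}

\begin{proof}
First, $\int\mu'=\<\mu/V_\tau,S_\tau1_E\>=1$. For $\nu>0$ define $\Phi(x,y)=(y+\nu)\log\frac{y+\nu}{x+\nu}$ on $[0,1]^2$, and extend it to a function in $C_c^\infty(\R^2)$. Let $r=\log\frac{V+\nu}{U+\nu}$. The Hessian of $\Phi$ at $(U,V)$, applied to $(\nabla U,\nabla V)$, equals $(V+\nu)|\nabla r|^2$. Moreover,
\begin{align}
-\partial_1\Phi(U,V)\,\bb\cdot\nabla U-(V+\nu)|\nabla r|^2
&=\bb\cdot\nabla V-(V+\nu)\big(\bb\cdot\nabla r+|\nabla r|^2\big)\nonumber\\
&\le\bb\cdot\nabla V+\tfrac14|\bb|^2(V+\nu)=:g .\label{source}
\end{align}
Let $Z$ solve \eqref{ito} with this source and with $Z_0=\Phi(U_0,V_0)$. Let $\chi$ be smooth and convex, zero on $(-\infty,0]$, positive on $(0,\infty)$ and affine near $+\infty$. Apply \eqref{chain} to the function $\chi(\Phi(U,V)-Z)$ of $(U,V,Z)$. The term containing $\chi''$ is nonpositive, and by \eqref{source} so is the term containing $\chi'$. Hence $\Phi(U_\tau,V_\tau)\le Z_\tau$.

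By linearity, $Z_\tau=S_\tau Z_0+Z'$ with $Z'=\sum_{i<\tau}S_{i+1,\tau}Z^{(i)}$. Here $Z^{(i)}$ is the value at time $i+1$ of the solution with source $g$ started from zero at time $i$. Put $H_i^2=\int_i^{i+1}|h|^2dt$. The energy estimate for $V$ gives
\[
\|Z^{(i)}\|_1\le\int_i^{i+1}\|g\|_1\,dt\le\sqrt\epsilon\,H_i\|V_i\|_2+\epsilon H_i^2\big(\|V_i\|_\infty+\nu\big).
\]
Since $N^{-1/2}\|V_i\|_2\le\|V_i\|_\infty\le\|S_{0,i}\|_{\infty\to\infty}$, summing over $i$ yields
\[
\|Z'\|_1\le\Xi^{1/2}\big(\sqrt{\epsilon N}\,H+\epsilon H^2\big)+\nu\epsilon H^2 .
\]
Dividing $\Phi(U_\tau,V_\tau)\le Z_\tau$ by $V_\tau+\nu$, we get on $\{V_\tau>0\}$
\[
\log\frac1{U_\tau+\nu}\le\log\frac1{V_\tau}+\frac{S_\tau Z_0^++|Z'|}{V_\tau}.
\]
Here $Z_0^+\le(1+\nu)1_E\log(1/U_0)$, because $Z_0\le0$ outside $E$ and $U_0\le1$. Integrate against $\mu$ and let $\nu\to0$.
\end{proof}

\subsubsection{Conclusion of the proof}

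\emph{One block.} Let $E\subset D_*$ have positive measure, and put
\[
Y=e^\tau\<1_{D_*},S_\tau1_E\>/|E| .
\]
By Lemma \ref{lem:core}, $\E Y\ge c_0$. Since $Y\le Ne^\tau\|S_\tau\|_{1\to\infty}$, we have $\E Y^2\le K$. The Paley--Zygmund inequality gives $\PP(Y\ge c_0/2)\ge2p_0$. By \eqref{blockmoments} there is $R$, independent of $E$, such that the event
\[
G(E)=\big\{Y\ge c_0/2,\ \ \|S_\tau\|_{1\to\infty}\le Re^{-\tau},\ \ \Xi\le R\tau e^{-2\tau}\big\}
\]
has probability at least $p_0$. Define
\[
E'=\big\{\bx\in D_*:\ e^\tau S_\tau1_E(\bx)\ge c_0|E|/(4N)\big\}.
\]
On $G(E)$ we have $c_0/2\le Y\le c_0/4+R|E'|$. Thus $|E'|\ge c_1:=c_0/(4R)$, whatever the measure of $E$. In particular $|D_*|\ge c_1$. If also $|E|\ge c_1$, then $S_\tau1_E\ge c_2e^{-\tau}$ on $E'$.

\emph{Many blocks.} Let $E_0=D_*$. Given $E_k$, define $G_k=G(E_k)$ and $E_k'$ using the noise on $[k\tau,(k+1)\tau]$. Put $E_{k+1}=E_k'$ on $G_k$, and $E_{k+1}=D_*$ otherwise. Then $|E_k|\ge c_1$ for all $k$. By independence of the increments, the event $G=G_0\cap\dots\cap G_{n-1}$ has probability at least $p_0^n$.

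Let $U$ solve \eqref{shifted} with $U_0=1$. With $R'=\max\{R/c_2,1/c_1\}$, define
\[
\mathcal H_k=\sup\Big\{\int_D\mu\log\frac1{U_{k\tau}}\ :\ 0\le\mu\le R'1_{E_k},\ \int_D\mu=1\Big\}.
\]
Admissible densities exist, and $\mathcal H_0=0$. Suppose that $G_k$ occurs and that $\mu$ is admissible for $\mathcal H_{k+1}$. Apply Lemma \ref{lem:harnack} on the $k$-th block, with $E=E_k$. On $E_{k+1}$ we have $V_\tau\ge c_2e^{-\tau}$. Hence $\|\mu/V_\tau\|_\infty\le R'e^\tau/c_2$ and
\[
\mu'\le Re^{-\tau}\|\mu/V_\tau\|_1\le R/c_2 .
\]
So $\mu'$ is admissible for $\mathcal H_k$. With $H^2=\int_{k\tau}^{(k+1)\tau}|h|^2dt$, the lemma gives
\begin{align*}
\mathcal H_{k+1}&\le\mathcal H_k+\tau+\log\frac1{c_2}+\frac{R'}{c_2}\sqrt{R\tau}\,\big(\sqrt{\epsilon N}\,H+\epsilon H^2\big)\\
&\le\mathcal H_k+\tau+K\epsilon\tau(1+H^2),
\end{align*}
where we used $\epsilon\tau\ge1$ and $\tau\ge1$. By Jensen's inequality, $\mathcal H_n\ge-\log(R'\|U_{n\tau}\|_1)$. We have shown that, for every bounded $h$, almost surely on $G$,
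\begin{equation}\label{pathwise}
-\log\big(R'\|U_{n\tau}\|_1\big)\le n\tau+K\epsilon\tau\Big(n+\int_0^{n\tau}|h|^2dt\Big).
\end{equation}

\emph{Choice of the drift.} Let $\PP'=\PP(\,\cdot\,|G)$. We use F\"ollmer's entropy formula \cite{Follmer,Lehec}: there is a progressively measurable $h$ such that the processes $\widetilde W^j=W^j-\int_0^\cdot h_j\,dt$ are independent Brownian motions under $\PP'$, and
\[
\frac12\,\E'\int_0^{n\tau}|h|^2dt=\E'\log\frac{d\PP'}{d\PP}\le n\log\frac1{p_0}.
\]
Its proof, by martingale representation and Girsanov's theorem, is the same for countably many Brownian motions.

Let $\widetilde U$ be the solution of \eqref{SPDE} driven by $\widetilde W$, with initial datum $1$. Let $U^m$ solve \eqref{shifted} with the bounded drift $h^m=h1_{\{|h|\le m\}}$ and the corresponding field $\bb^m$. Under $\PP'$, the difference $U^m-\widetilde U$ solves \eqref{ito} driven by $\widetilde W$, with source $\operatorname{div}((\bb-\bb^m)U^m)$. Since $0\le U^m\le1$, the energy identity gives
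\[
\|U^m_{n\tau}-\widetilde U_{n\tau}\|_2^2\le\epsilon\int_0^{n\tau}|h-h^m|^2dt\to0\qquad\PP'\text{-a.s.}
\]
Therefore \eqref{pathwise} holds $\PP'$-almost surely for $\widetilde U$ and $h$. The law of $\widetilde U_{n\tau}$ under $\PP'$ is that of $S_{n\tau}1$ under $\PP$, and $\|S_{n\tau}1\|_1\le N\|S_{n\tau}\|$. Taking expectations,
\[
-\E\log\|S_{n\tau}\|\le\log(R'N)+n\tau(1+K\epsilon).
\]
Divide by $n\tau$ and let $n\to\infty$ to obtain $\gamma_0\le1+K\epsilon$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

We now choose units and coordinates in which $\kappa=1$ and $[0,1]^d\subset D$. The eigenvalue $\lambda$ is no longer normalized.

\subsubsection{Preparation to the proof of Theorem \ref{thm:sharp}}

By It\^o's product rule, $\E[S_tf\otimes S_tg]=e^{tL}(f\otimes g)$. Here $-L$ is the self-adjoint operator associated with the form
\[
\cE_2(F)=\|\nabla F\|_2^2+\frac12\sum_j\big\|(X_j\otimes I+I\otimes X_j)F\big\|_2^2,\qquad F\in W_0^{1,2}(D\times D).
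\]
In particular $\|e^{tL}\|\le\E\|S_t\|^2$. Let $\omega=2\lambda-\cE_2(F)/\|F\|_2^2$. The spectral theorem and Jensen's inequality give
\begin{equation}\label{omega}
\<F,e^{t(L+2\lambda)}F\>\ge e^{\omega t}\|F\|_2^2,\qquad\text{hence}\qquad\gamma_2\le\lambda-\omega/2 .
\end{equation}
We take $F=\varphi\otimes\varphi+\alpha\sum_ig_i\otimes g_i$, with finitely many $g_i\in W_0^{1,2}(D)$ having disjoint supports. By skew-symmetry of $X_j$,
\[
\cE_2(g\otimes g)=2\cE(g)\|g\|_2^2,\qquad
\cE_2(\varphi\otimes\varphi,g\otimes g)=2\lambda\<\varphi,g\>^2-\sum_j\<g,X_j\varphi\>^2 .
\]
Expanding $\cE_2(F)$, we find
\begin{equation}\label{test}
\omega\|F\|_2^2\ge2\alpha\sum_{i,j}\<g_i,X_j\varphi\>^2-2\alpha^2\sum_i\cE(g_i)\|g_i\|_2^2 .
\end{equation}
If $X_j\varphi=0$ for all $j$, then $\varphi$ is a nonnegative eigenfunction of $-\Delta$, so $\lambda=\lambda_D$. Otherwise the right side of \eqref{test} is positive for a suitable $g_1$ and small $\alpha>0$. This proves the first assertion of the theorem.

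\subsubsection{The mean square rate for $d\ge3$}

We place many small cold balls in the fluid and stir next to each of them.

Fix a smooth divergence free field $\bv$, with compact support in $\{2<|\by|<3\}$ and away from the axis $\R\be_1$, such that $\bv(\by)\cdot\by\not\equiv0$. Let $a_0=I+\frac12\bv\otimes\bv$. Let $\psi$ solve $\operatorname{div}(a_0\nabla\psi)=0$ in $\{|\by|>1\}$, with $\psi=0$ on the unit sphere and $\psi\to1$ at infinity. Any bounded solution vanishing on the sphere is harmonic for $|\by|>3$, so it has a limit at infinity. By the maximum principle it is a multiple of $\psi$. The function $g=\bv\cdot\nabla\psi\in C_c^\infty$ is not zero. Otherwise $\psi$ would be harmonic, hence equal to $1-|\by|^{2-d}$, and this would force $\bv\cdot\by\equiv0$.

Divide the unit cube into $n^d$ equal cubes, with centres $\bz$. Define $\ell$ by $n^d\ell^{d-2}=\beta$, where $\beta=\beta(d)$ is small; then $n\ell\to0$. Let $D_n$ be the open unit cube with the closed balls $\overline B(\bz,\ell)$ removed. Consider on $D_n$ the noise made of the fields $\bu_\bz=\bv((\cdot-\bz)/\ell)$. Their supports are disjoint, so the covariance operator has norm $\ell^d\int|\bv|^2$. For the moment, let $\lambda$ and $\varphi$ refer to the Dirichlet problem on $D_n$, with $\varphi$ extended by zero.

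By comparison with the Laplacian on the cube, $\lambda\ge d\pi^2$ and the second eigenvalue is at least $(d+3)\pi^2$. Multiply the first eigenfunction of the cube by a cutoff which vanishes on the balls $B(\bz,3\ell)$ and equals $1$ outside the balls $B(\bz,4\ell)$. The cutoff can be chosen with Dirichlet integral at most $C\beta$. Thus $\lambda\le d\pi^2+1$ if $\beta$ is small and $n$ is large.

As in \eqref{phi}, $\varphi\le C$ and $\int\varphi\ge c$. Let $m_\bz$ be the mean of $\varphi$ over $B(\bz,1/(2n))$. Poincar\'e's inequality on each small cube gives $|n^{-d}\sum_\bz m_\bz-\int\varphi|\le C/n$. Hence at least $cn^d$ centres have $m_\bz\ge c$; we call them good. Put $\varphi_\bz(\by)=\varphi(\bz+\ell\by)$. We claim that, for large $n$ and all good $\bz$,
\begin{equation}\label{local}
\int g\,\bv\cdot\nabla\varphi_\bz\,d\by\ge c .
\end{equation}
Take any sequence of good centres with $n\to\infty$. The functions $\varphi_\bz$ are uniformly bounded and vanish on the unit sphere. They solve $-\operatorname{div}(a_0\nabla\varphi_\bz)=\ell^2\lambda\varphi_\bz$ for $1<|\by|<1/(2n\ell)$. By elliptic regularity, a subsequence converges in $C^1_{\rm loc}(\{|\by|\ge1\})$ to $s\psi$ for some $s\ge0$. Let $m(r)$ be the mean of $\varphi_\bz$ on the sphere of radius $r$. For $r\ge3$ the function $r^{d-1}m'(r)$ is non-increasing, so
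\[
m(r)\le m(3)+\frac3{d-2}|m'(3)|,\qquad3\le r\le\frac1{2n\ell}.
\]
If $s=0$, this forces $m_\bz\to0$, which is impossible. So along the subsequence the integral in \eqref{local} tends to $s\int g^2>0$. This proves the claim.

With $g_\bz=g((\cdot-\bz)/\ell)$, rescaling gives, for good $\bz$,
\begin{equation}\label{data}
\<g_\bz,\bu_\bz\cdot\nabla\varphi\>\ge c\ell^{d-1},\qquad\cE(g_\bz)\|g_\bz\|_2^2\le C\ell^{2d-2}.
\end{equation}

We now transfer the example to the fixed domain $D$. Let $O\subset D$ be the union of $D\setminus[0,1]^d$, the balls $B(\bz,\ell)$, and thin tubes around the lines $\bz+\R\be_1$ which avoid the supports of the $\bu_\bz$. The set $O$ is connected and contains a neighbourhood of $\partial D$ in $D$. Hence the elements of the space $\cV$ of Lemma \ref{lem:conductor} vanish on $O$, and $\cV\subset W_0^{1,2}(D_n)$. Lines have zero capacity for $d\ge3$, so as the tubes shrink these spaces increase to a dense subspace of $W_0^{1,2}(D_n)$. The eigenvalues and the first eigenfunction of $\cE|_\cV$ therefore converge to those on $D_n$.

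Choose thin tubes and then apply Lemma \ref{lem:conductor}. For each large $n$ we obtain a noise on $D$ such that:
\begin{itemize}
\item $c\ell^d\le\epsilon_Q\le C\ell^d$ and $c\le\lambda\le C$;
\item the spectral gap of $A_Q$ is at least $1$;
\item \eqref{data} holds for the new form and its first eigenfunction.
\end{itemize}
For the last point, note that the first quantity in \eqref{data} is continuous in $\varphi\in L^2$, and that the $g_\bz$ vanish on $O$.

Use \eqref{test} with the $g_\bz$ for good $\bz$ and a small constant $\alpha$. We have $\|F-\varphi\otimes\varphi\|_2^2\le Cn^d\ell^{2d}\to0$, and
\begin{equation}\label{gain}
\omega\ge cn^d\ell^{2d-2}=c\beta\ell^d\ge c\,\epsilon_Q .
\end{equation}
By \eqref{omega}, this is the stated bound on $\gamma_2$.

\subsubsection{The almost sure rate for $d\ge3$}

We keep the same noises. Constants $K$ and $c_3$ may now depend on $d$ and $|D|$, and $o(1)$ refers to $n\to\infty$. Put $\bar S_{s,t}=e^{\lambda(t-s)}S_{s,t}$, $\tau=1/\epsilon_Q$ and $M=\<\varphi,\bar S_{0,\tau}\varphi\>\ge0$. Then $\E M=1$. By Theorem \ref{thm:decay}, $\E\|\bar S_{0,\tau}\|^4\le K$, so $\E M^4\le K$ and $\|e^{\tau(L+2\lambda)}\|\le K$. From \eqref{omega} and \eqref{gain},
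\[
\E M^2=\<\varphi\otimes\varphi,e^{\tau(L+2\lambda)}\varphi\otimes\varphi\>\ge e^{\omega\tau}\|F\|_2^2-o(1)\ge1+c .
\]
Write $(M-1)^2=|\sqrt M-1|\cdot(\sqrt M+1)|M-1|$. The Cauchy--Schwarz inequality gives $c^2\le K\,\E(\sqrt M-1)^2=2K(1-\E\sqrt M)$. Hence $\E\sqrt M\le1-2c_3$ for some $c_3>0$.

Let $s=\sqrt\tau$, $t=s+\tau$ and $0\le f\in L^2(D)$. The function $\zeta=\bar S_{s,t}^*\varphi$ is independent of $\bar S_{0,s}$. It satisfies $\E\|\zeta\|_2^2\le K$, and $\<\zeta,\varphi\>$ has the law of $M$. By \eqref{relative} and the spectral gap,
\[
\E\big(\<\zeta,\bar S_{0,s}f\>-\<\zeta,\varphi\>\<\varphi,f\>\big)^2\le K\big(e^{C\epsilon_Qs}-1+e^{-2s}\big)\|f\|_2^2=o(1)\|f\|_2^2 .
\]
It follows that
\[
\E\<\varphi,\bar S_{0,t}f\>^{1/2}\le(1-2c_3)\<\varphi,f\>^{1/2}+o(1)\|f\|_2^{1/2}.
\]
Lemma \ref{lem:basic} and the spectral gap also give
\[
\E\|\bar S_{0,t}f\|_2\le Ce^{\lambda t}\<P_{t-1}1,f\>\le K\<\varphi,f\>+o(1)\|f\|_2 .
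\]
Set $\mathcal R(f)=\<\varphi,f\>^{1/2}+c_3K^{-1/2}\|f\|_2^{1/2}$, with $K$ as in the last line. For large $n$, the two inequalities imply $\E\,\mathcal R(\bar S_{0,t}f)\le(1-c_3)\mathcal R(f)$ for all $f\ge0$. Iterating, $\E\|\bar S_{0,kt}1\|_2^{1/2}\le K(1-c_3)^k$. By \eqref{sandwich} we conclude that
\[
\gamma_0\ge\gamma_{1/2}\ge\lambda+2c_3/t\ge\lambda+c_3\epsilon_Q .
\]

\subsubsection{The case $d=2$}

Here we let a thin conductor almost touch a cold wall, and stir in the gap. For small $\ell$ put $\Lambda=\log(1/\ell)$, $\bz=(\frac12,0)$ and
\[
\Sigma=(\tfrac12,\tfrac12+\ell)\times(\ell,\tfrac12),\qquad O=\Sigma\cup\big(D\setminus[0,1]^2\big).
\]
Start from the single field $\bu=\bw_2((\cdot-\bz)/\ell)$, with $\bw_2$ as in the proof of Lemma \ref{lem:conductor}. It equals $\be_2$ in the gap $\bz+[0,\ell]^2$. The space $\cV$ consists of the functions in $W_0^{1,2}((0,1)^2)$ which are constant on $\Sigma$. The first eigenvalue of $\cE|_\cV$ satisfies $2\pi^2\le\lambda\le C$. Let $\varphi\ge0$ be the limiting eigenfunction given by Lemma \ref{lem:conductor}, and let $\varphi_\Sigma$ be its value on $\Sigma$. As before, $\varphi\le C$ and $\int\varphi\ge c$.

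Let $\psi$ minimize $\cE$ among the elements of $\cV$ equal to $1$ on $\Sigma$. The competitor $(1-4\operatorname{dist}(\bx,\Sigma)/x_2)^+$ shows that $\cE(\psi)\le C\Lambda$. The function $\psi$ is nonnegative, superharmonic in the square away from $\operatorname{supp}\bu$, and equal to $1$ on the fixed segment $\{\frac12\}\times[\frac14,\frac12]$. By the maximum principle it has a positive lower bound on each compact subset of the open square, uniformly for small $\ell$. Hence $\<\varphi,\psi\>\ge c$. Since $\varphi-\varphi_\Sigma\psi$ vanishes on $\Sigma$, it is $\cE$-orthogonal to $\psi$. Therefore
\[
\varphi_\Sigma\,\cE(\psi)=\cE(\varphi,\psi)=\lambda\<\varphi,\psi\>\ge c,\qquad\text{so that}\qquad\varphi_\Sigma\ge c/\Lambda .
\]

Fix $\chi\in C_c^\infty(0,1)$ with integral $1$. Let $g(\by)=\chi(y_1)\min\{1,y_2/\nu,(1-y_2)/\nu\}$ on $[0,1]^2$, extended by zero, and let $g_\bz=g((\cdot-\bz)/\ell)$. The Dirichlet integral of $\varphi$ is bounded and invariant under rescaling. Replacing the minimum by $1$ and using the Cauchy--Schwarz inequality, we get
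\[
\<g_\bz,\bu\cdot\nabla\varphi\>\ge\ell\big(\varphi_\Sigma-C\sqrt\nu\big)\ge c\ell/\Lambda ,
\]
if $\nu$ is a small multiple of $\Lambda^{-2}$. Moreover $g_\bz$ vanishes on $O$, and $\cE(g_\bz)\|g_\bz\|_2^2\le C\ell^2\Lambda^2$.

By Lemma \ref{lem:conductor}, both bounds hold for a noise on $D$ with $c\ell^2\le\epsilon_Q\le C\ell^2$ and $c\le\lambda\le C$. Taking for $\alpha$ a small multiple of $\Lambda^{-4}$ in \eqref{test} gives $\omega\ge c\ell^2\Lambda^{-6}$. The claim follows from \eqref{omega}. \qed

\end{document}
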